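\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\so}{{\mathbb S}^1}
\newcommand{\sn}{{\mathbb S}^N}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\wsp}{W^{s,p}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Hdist}{H\text{-}\operatorname{dist}}
\newcommand{\step}[2]{\smallskip\noindent{\it Step #1.} #2\par\nobreak\noindent\ignorespaces}

\title{The Hausdorff distance between homotopy classes\\ of Sobolev maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In their work on harmonic maps, H. Brezis and J.-M. Coron \cite{bc} attached a degree to Sobolev maps between spheres, and showed that it can be changed at a controlled cost by inserting a bubble. By the theory of H. Brezis and L. Nirenberg \cite{bn}, such a degree exists in $\wsp(\sn;\sn)$ whenever $s>0$, $1\le p<\infty$ and $sp\ge N$. The space then splits into the classes
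\[
\E_d:=\{f\in\wsp(\sn;\sn);\ \deg f=d\},\quad d\in\Z .
\]
H. Brezis, P. Mironescu and I. Shafrir \cite{bms} measured how far a map in one class can be from another class by means of
\begin{gather*}
\Dist_{\wsp}(\E_{d_1},\E_{d_2}):=\sup_{f\in\E_{d_1}}\ \inf_{g\in\E_{d_2}}|f-g|_{\wsp},\\
\Hdist_{\wsp}(\E_{d_1},\E_{d_2}):=\max\{\Dist_{\wsp}(\E_{d_1},\E_{d_2}),\ \Dist_{\wsp}(\E_{d_2},\E_{d_1})\}.
\end{gather*}
Here $|u|_{\wsp}:=\|u-\fint u\|_{\wsp}$ for a standard norm, except in $W^{1,1}(\so)$, where the exact constant matters and $|u|_{W^{1,1}}:=\int_{\so}|\dot u|$. The aim of this note is a short proof of their theorem on these quantities.

\begin{theorem}[{\cite[Theorem 4]{bms}}]\label{t1}
Let $N=1$ and $d_1,d_2\in\Z$.
\begin{enumerate}
\item We have
\begin{equation}\label{main}
\Dist_{W^{1,1}}(\E_{d_1},\E_{d_2})=2\pi\,|d_1-d_2| .
\end{equation}
\item For $1<p<\infty$, $\ \Hdist_{W^{1/p,p}}(\E_{d_1},\E_{d_2})\le C_p\,|d_1-d_2|^{1/p}$.
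\item For $sp>1$ and $d_1\ne d_2$, $\ \Dist_{\wsp}(\E_{d_1},\E_{d_2})=\infty$.
\end{enumerate}
\end{theorem}

Items {\it 2} and {\it 3} hold in every dimension, and we prove them in that form.

\begin{theorem}[{\cite[Theorem 6]{bms}}]\label{t2}
Let $N\ge1$ and $d_1,d_2\in\Z$.
\begin{enumerate}
\item For $1\le p<\infty$, $\ \Hdist_{W^{N/p,p}}(\E_{d_1},\E_{d_2})\le C_{p,N}\,|d_1-d_2|^{1/p}$.
\item For $sp>N$ and $d_1\ne d_2$, $\ \Dist_{\wsp}(\E_{d_1},\E_{d_2})=\infty$.
\end{enumerate}
\end{theorem}

The difficulty lies in the inequality ``$\ge$'' in \eqref{main}. The map $f$ has to be chosen with care, since the infimum of $|f-g|_{W^{1,1}}$ over both $f$ and $g$ is only $4|d_1-d_2|$, by a result of J. Rubinstein and I. Shafrir \cite{rs}.

The original proof \cite{bms} distinguishes cases according to the degrees. In the hard case the phase of $f$ is a fine zigzag. For each $g$ one selects $2|d_1-d_2|$ arcs on which $f\bar g$ avoids $\pm1$, treats long and short arcs separately, and introduces an auxiliary lifting on each short arc. A second argument, valid on general domains, was given in \cite{bms2} and adapted to $W^{1/p,p}(\so;\so)$ in \cite{sh}. It shows that $f\bar g$ is close to $\pm1$ outside a small set, and then composes with a map that collapses neighborhoods of $\pm1$. Recently R. L. Frank and P. Ivanisvili \cite{fi} found the analogue of \eqref{main} in $W^{1,N}(\sn;\sn)$, $N\ge2$. They prove, by compactness and periodic averaging, that small fast oscillations of $f$ force $g-f$ to be small (``oscillatory pinning''). They conclude with the bubbling theorem of A. Detaille and J. Van Schaftingen \cite{dvs}.

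We obtain the lower bound from a single explicit inequality. Set
\begin{equation}\label{fn}
f_n(\theta):=\exp\Big(i\,d_1\theta+\frac in\,\sin (n^3\theta)\Big)\in\E_{d_1},\quad\text{where $n\ge1$ and }n^2\ge\pi|d_1| .
\end{equation}
Then
\begin{equation}\label{key}
2\pi\,|\deg g-d_1|\le\Big(1+\frac{1+80\pi|d_1|}{n}\Big)\int_{\so}|\dot g-\dot f_n|,\quad\forall\,g\in W^{1,1}(\so;\so).
\end{equation}
The proof of \eqref{key} has two ingredients: a circular arc does not fit in a thin strip, and one integration by parts. There are no cases, no cut-off near $g=\pm f_n$, no compactness and no bubbling analysis.

The maps $f_n$ are a smooth version of the zigzags of \cite{bms}. Lemma \ref{strip} is a pointwise, quantitative counterpart of the pinning of \cite{fi}, and starts from the same identity. The comparison of $f_n$ with a fixed smooth map also occurs in \cite{sh,fi}, and the integration by parts is the usual one in continuity estimates for Jacobians. What is new is the inequality of Lemma \ref{strip}, together with the observation that integrating by parts \emph{only the oscillating part} of $f_n$ gives the sharp constant at once. For the upper bounds and for Theorem \ref{t2} we keep the ideas of \cite{bc,bms}. However, we do not first make $f$ constant near a point, so the capacity estimates of \cite{bms} are not needed, and neither are the Gagliardo--Nirenberg inequalities.

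Section \ref{s2} fixes the background. Section \ref{s3} contains the whole proof of \eqref{main}. Theorem \ref{t2}, and with it the rest of Theorem \ref{t1}, is proved in Section \ref{s4}. Section \ref{s5}, on which nothing else depends, shows that integration by parts can also replace the bubbling theorem in \cite{fi}.

\section{Standard facts about the degree}\label{s2}

We view maps on $\so$ as $2\pi$-periodic functions of $\theta$, identify $\R^2$ with $\mathbb C$, and write $a\wedge b=a_1b_2-a_2b_1$. Maps in $W^{1,1}(\so;\so)$ are absolutely continuous, and
\begin{equation}\label{deg1}
2\pi\deg f=\int_{\so}f\wedge\dot f .
\end{equation}
This is all that Section \ref{s3} requires.

For smooth $f:\sn\to\sn$, Kronecker's formula reads
\begin{equation}\label{degN}
|\sn|\deg f=\int_{\sn}\det(f,\partial_1f,\dots,\partial_Nf).
\end{equation}
The integrand is an $N$-form, so it may be computed in any positively oriented coordinates. When $sp\ge N$, smooth maps are dense in $\wsp(\sn;\sn)$, and the degree is the continuous extension to this space of the Brouwer degree \cite{su,bn,bm}. When $sp>N$ and $0<\alpha<\min\{1,s-N/p\}$, the Sobolev embedding gives
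\begin{equation}\label{holder}
|u(x)-u(y)|\le C\,|u|_{\wsp}\,|x-y|^\alpha,\quad\forall\,x,y\in\sn .
\end{equation}
We write $\Pi(z):=z/|z|$ and fix a point $P\in\sn$.

\section{Maps in $W^{1,1}$}\label{s3}

\begin{lemma}\label{strip}
Let $I$ be a compact interval, $f,g\in W^{1,1}(I;\so)$ and $u:=g-f$. If $f(I)$ contains an arc of length $\ell\in(0,1]$, then
\[
\max_I|u|\le\frac{40}{\ell^2}\int_I|\dot u| .
\]
\end{lemma}

\begin{proof}
Let $\omega:=\int_I|\dot u|$ and let $v$ be any value of $u$. On $I$, the point $f+v=g+(v-u)$ is within distance $\omega$ of the unit circle, and $|f+v|\le3$. Hence
\[
\big|\,2f\cdot v+|v|^2\,\big|=\big|\,|f+v|^2-1\,\big|\le4\omega\quad\text{on }I,
\]
so the oscillation of $f\cdot v$ on $I$ is at most $4\omega$.

On the other hand, the values of $f\cdot v$ include $|v|\cos t$ for all $t$ in some interval of length $\ell$. The cosine is monotone on a subinterval of length $\ell/2$, and there it changes by at least $1-\cos(\ell/2)\ge\ell^2/10$. Thus $|v|\,\ell^2/10\le4\omega$.
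\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}, item 1]
\leavevmode\par
\step{1}{Proof of ``$\le$'' in \eqref{main}}
Let $f\in\E_{d_1}$ and $0<\ve<2\pi$. Set $h(\theta):=\exp\big(2\pi i\,(d_2-d_1)\min\{\theta/\ve,1\}\big)$ for $\theta\in[0,2\pi]$. Then $g:=fh\in\E_{d_2}$ and $\dot g-\dot f=f\dot h+(h-1)\dot f$, so that
\[
\int_{\so}|\dot g-\dot f|\le2\pi|d_1-d_2|+2\int_0^\ve|\dot f| .
\]
The last term tends to $0$ with $\ve$.

\step{2}{Proof of ``$\ge$'' in \eqref{main}}
It is enough to prove \eqref{key} and let $n\to\infty$. Let $g\in W^{1,1}(\so;\so)$ and $u:=g-f_n$.

Divide $[0,2\pi]$ into $n^3$ intervals $I$ of length $2\pi/n^3$. In each of them, $\sin(n^3\theta)$ equals $1$ and $-1$ at two points a distance $\pi/n^3$ apart. The values of the phase in \eqref{fn} at these points differ by at least $2/n-\pi|d_1|/n^3\ge1/n$. So Lemma \ref{strip} applies on $I$ with $\ell=1/n$. Integrating its conclusion over $I$ and summing, we get
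\begin{equation}\label{poinc}
\int_{\so}|u|\le\frac{2\pi}{n^3}\cdot40n^2\int_{\so}|\dot u|=\frac{80\pi}{n}\int_{\so}|\dot u| .
\end{equation}

Next write $f_n=f_*+r$, where $f_*(\theta):=e^{id_1\theta}$. We have $|\dot f_*|=|d_1|$ and $|r|\le1/n$. Since
\[
g\wedge\dot g-f_n\wedge\dot f_n=g\wedge\dot u+u\wedge\dot f_n\quad\text{and}\quad\int_{\so}u\wedge\dot r=\int_{\so}r\wedge\dot u ,
\]
formula \eqref{deg1} gives
\begin{equation}\label{ibp}
2\pi\,(\deg g-d_1)=\int_{\so}(g+r)\wedge\dot u+\int_{\so}u\wedge\dot f_* .
\end{equation}
Therefore
\[
2\pi\,|\deg g-d_1|\le\Big(1+\frac1n\Big)\int_{\so}|\dot u|+|d_1|\int_{\so}|u| ,
\]
and \eqref{key} follows from \eqref{poinc}.
\end{proof}

\section{Maps from $\sn$ to $\sn$}\label{s4}

\subsection{Proof of Theorem \ref{t2}, item {\it 1} (which contains Theorem \ref{t1}, item {\it 2})}

Let $d:=d_2-d_1\ne0$ and $s:=N/p=m+\sigma$, with $m$ an integer and $0\le\sigma<1$. Constants $C$ depend only on $N$ and $p$. By density and symmetry, it suffices to find, for each smooth $f\in\E_{d_1}$, some $g\in\E_{d_2}$ with $\|g-f\|_{\wsp}^p\le C|d|$. We shall change $f$ only in the unit ball $D$ of a fixed positively oriented chart $\R^N$ of $\sn$, so the norm may be computed in $\R^N$.

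\step{1}{Construction of $g$}
Fix a smooth map $b:\R^N\to\sn$ that equals $P$ for $|y|\ge1/2$ and has degree $d/|d|$; it depends only on $N$ and on the sign of $d$. Choose distinct points $x_1,\dots,x_{|d|}\in D$ and rotations $R_j$ with $R_jP=f(x_j)$. For small $\ve\in(0,1)$, the balls $x_j+\ve D$ are disjoint and lie in $D$. Let $g:=f$ outside their union $U$, and
\[
g(x_j+\ve y):=\Pi\big(f(x_j+\ve y)-f(x_j)+R_jb(y)\big),\quad y\in D .
\]
For small $\ve$ this defines a smooth map. As $\ve\to0$,
\begin{equation}\label{blow}
f(x_j+\ve\,\cdot)\to R_jP\quad\text{and}\quad g(x_j+\ve\,\cdot)\to R_jb\quad\text{in }C^{m+1}(\overline D).
\end{equation}
By \eqref{degN} and \eqref{blow}, the integer $\deg g-\deg f$ tends to $|d|\deg b=d$. So $g\in\E_{d_2}$ for small $\ve$.

\step{2}{Estimate of $u:=g-f$}
The function $u$ vanishes outside $U$, and $|U|\le C|d|\,\ve^N$. By \eqref{blow}, once $\ve$ is small enough we have $|\nabla^ku|\le C\ve^{-k}$ for $0\le k\le m+1$. Hence
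\[
\|\nabla^ku\|_{L^p}^p\le C|d|\,\ve^{N-kp}\le C|d|,\quad0\le k\le m .
\]
If $\sigma>0$, note that $\nabla^mu(\cdot+z)-\nabla^mu$ vanishes outside a set of measure at most $2|U|$ and is bounded by $C\ve^{-m}\min\{1,|z|/\ve\}$. Thus
\[
\int_{\R^N}\frac{\|\nabla^mu(\cdot+z)-\nabla^mu\|_{L^p}^p}{|z|^{N+\sigma p}}\,dz\le C|d|\,\ve^{N-mp}\int_{\R^N}\frac{\min\{1,|z|/\ve\}^p}{|z|^{N+\sigma p}}\,dz\le C|d|\,\ve^{N-sp}=C|d| .
\]
In all cases $\|u\|_{\wsp}^p\le C|d|$.\qed

\subsection{Proof of Theorem \ref{t2}, item {\it 2} (which contains Theorem \ref{t1}, item {\it 3})}

Given $\delta>0$, choose disjoint finite sets $A_+,A_-\subset\sn$, each meeting every ball of radius $\delta$ centered on $\sn$. Take a smooth $f_*\in\E_{d_1}$. Every rotation is the exponential of a skew-symmetric matrix. So there is a smooth field $M$ of such matrices on $\sn$ for which $f:=e^Mf_*$ equals $\pm P$ on $A_\pm$. The homotopy $e^{tM}f_*$ shows that $f\in\E_{d_1}$.

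Let $g\in\E_{d_2}$ and $u:=g-f$. There is a point $x$ with $g(x)=-f(x)$, since otherwise $\Pi((1-t)f+tg)$ would be a homotopy from $f$ to $g$. Pick $y\in A_+\cup A_-$ with $|y-x|\le\delta$ and $f(y)\cdot f(x)\le0$. Then $u(x)\cdot f(x)=-2$, while $u(y)\cdot f(x)\ge-1$. By \eqref{holder},
\[
1\le|u(y)-u(x)|\le C\,\delta^\alpha\,|f-g|_{\wsp}.
\]
Hence $\Dist_{\wsp}(\E_{d_1},\E_{d_2})\ge\delta^{-\alpha}/C$ for every $\delta>0$.\qed

\section{A complement on maps in $W^{1,N}$, with $N\ge2$}\label{s5}

The counterpart of \eqref{ibp} in higher dimensions is the following statement. Its proof uses the classical argument for the weak continuity of minors. We write $|\nabla u|$ for the Hilbert--Schmidt norm and $\kappa_N:=N^{N/2}|\sn|$.

\begin{proposition}\label{high}
Let $0<a<1$ and let $f_*,f_n,g_n:\sn\to\sn$ be smooth, with $\deg f_*=d_1$, $\deg g_n=d_2$ and $|f_n-f_*|\le a$. If $u_n:=g_n-f_n$ is bounded in $W^{1,N}$ and tends to $0$ in $L^N$, then
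\[
\liminf_{n\to\infty}\int_{\sn}|\nabla u_n|^N\ge(1-a)^N\kappa_N\,|d_1-d_2| .
\]
\end{proposition}

\begin{proof}
As in \cite{fi}, set $h_n:=f_*+u_n$. Since $|h_n-g_n|\le a$, we have $|h_n|\ge1-a$ and $\deg\Pi(h_n)=d_2$. The maps $V_n:=h_n/|h_n|^{N+1}$ satisfy $|V_n|\le(1-a)^{-N}$ and converge to $f_*$ in $L^q$ for every $q<\infty$. By \eqref{degN}, in an oriented orthonormal frame,
\[
|\sn|\,d_2=\int_{\sn}\det(V_n,\partial_1f_*+\partial_1u_n,\dots,\partial_Nf_*+\partial_Nu_n)=T_0+\dots+T_N,
\]
where $T_k$ collects the terms in which $k$ of the last $N$ columns come from $u_n$. We have $T_0\to|\sn|\,d_1$. Hadamard's inequality and the arithmetic-geometric mean inequality give $|T_N|\le(1-a)^{-N}N^{-N/2}\int|\nabla u_n|^N$.

It remains to show that $T_k\to0$ for $0<k<N$. By H\"older's inequality, replacing $V_n$ by $f_*$ changes $T_k$ by $o(1)$. What is left is a finite sum of integrals $\int du_n^{i_1}\wedge\dots\wedge du_n^{i_k}\wedge\beta$, with smooth forms $\beta$ independent of $n$. By Stokes' formula, each is bounded by $C\int|u_n|\,|\nabla u_n|^{k-1}$, which tends to $0$.
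\end{proof}

Given $f_*$ and $a$, the pinning construction of \cite[Section 5]{fi} provides smooth maps $f_n\in\E_{d_1}$ with $|f_n-f_*|\le a$ and the following property: if $g_n$ is $\sn$-valued and $g_n-f_n$ is bounded in $W^{1,N}$, then $g_n-f_n\to0$ in $L^N$. Take smooth $g_n\in\E_{d_2}$ that minimize $\int|\nabla(g-f_n)|^N$ up to $1/n$. These integrals are bounded by Theorem \ref{t2}, item {\it 1}. Applying Proposition \ref{high} and letting $a\to0$, we recover the lower bound of \cite{fi},
\[
\sup_{f\in\E_{d_1}}\ \inf_{g\in\E_{d_2}}\int_{\sn}|\nabla f-\nabla g|^N\ge\kappa_N\,|d_1-d_2| ,
\]
without using \cite{dvs}.

\end{document}
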